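# Kink-like Solitons in Asymmetric Quantum Droplets: Classification and Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all nodeless kinks joining the vacuum to the liquid in a one-dimensional Bose–Bose mixture, without assuming that the two components are alike. For the Petrov–Astrakharchik functional, at all miscible attractive couplings, they form a one-parameter family that fills an explicit window of density ratios. The known hyperbolic-tangent kink is a single member. Each kink is unique, monotone and orbitally stable against finite-energy perturbations of both components. The stability estimate holds for excess energies below twice the surface tension, and this bound is sharp. In the droplet regime the kink splits into two steps at the edges of the window, and we find the logarithmic law for their separation. For the full Bogoliubov energy with arbitrary masses, we prove a necessary and sufficient existence criterion, uniqueness, and stability whenever the bulk liquid is strictly mechanically stable.

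## 1. Introduction

Solitons in a repulsive condensate are dark or grey, and return to the same density on both sides. Competing nonlinearities allow a different object, a kink with vacuum on one side and liquid on the other. Quantum droplets provide such a competition, between the mean-field energy and the Lee–Huang–Yang (LHY) correction [1, 2].

Shukla, Neeraj and Panigrahi [3] found this kink in closed form for a one-dimensional mixture with equal masses, couplings and wave functions. They inferred its stability from a Vakhitov–Kolokolov slope. Within scalar models, later work has treated kink interactions [4], transverse stability [5], the construction of droplets from fronts [6] and pinning [7]. Holmer, Kevrekidis and Pelinovsky [8] proved orbital stability for the scalar cubic–quintic kink and its analogues with higher powers.

A real mixture has two independent fields, and in general unequal couplings, densities and masses [9]. The difference matters. Kartashov, Lashkin, Modugno and Torner [10] studied kinks and holes in asymmetric mixtures numerically, and found that the second field can destabilize holes that are stable in the scalar model. Droplets with a core and a rarefied shell also appear [11]. We know of no proof of which two-component kinks exist, or of their nonlinear stability.

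Here we answer both questions for nodeless kinks. The starting point is a sign: for any mass ratio, the mixed density derivative of the one-dimensional LHY energy is negative. The stationary equations are therefore cooperative. This lets us adapt moving planes [12] and methods developed for monotone fronts [13] and condensate domain walls [14–16]. We also use the decoupling of monotone solutions due to Ghoussoub and Pass [17], which we turn into a Bogomolny identity.

Section 2 introduces the models and establishes the sign. Section 3 classifies the kinks. Section 4 finds their window of existence and describes its edges. Section 5 proves stability, and Section 6 concludes.

## 2. Theory of Binary Quantum Droplets in One Dimension

We set $\hbar=1$ and assume throughout that $g_1,g_2>0$ and $-\sqrt{g_1g_2}<g_{12}<0$. The droplet regime is that of small $\delta g=g_{12}+\sqrt{g_1g_2}$, but we do not need smallness. With $n_j=|\psi_j|^2$, the amended Gross–Pitaevskii equations are

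$$
i\partial_t\psi_j=-\frac{\psi_j''}{2m_j}+e_j(n)\psi_j,\qquad e=Q-H,\qquad Q=\tfrac12g_1n_1^2+\tfrac12g_2n_2^2+g_{12}n_1n_2. \tag{1}
$$

Subscripts on $e,H$, and on the functions $W,V,h$ below, denote partial derivatives. The form $Q$ is positive definite.

We treat two LHY terms. The *Petrov–Astrakharchik (PA) model* [2, 9] has $m_1=m_2=1$ and

$$
H=\frac{2}{3\pi}(g_1n_1+g_2n_2)^{3/2}. \tag{2}
$$

For $g_1=g_2$ and $\psi_1=\psi_2$ it gives the equation of [3]. The *full Bogoliubov model* has arbitrary masses and

$$
H=-\frac1{4\pi}\int_{\mathbb R}\big(E_++E_--\epsilon_1-\epsilon_2-g_1n_1-g_2n_2\big)\,dk. \tag{3}
$$

Here $\epsilon_j=k^2/2m_j$, $E_j^2=\epsilon_j(\epsilon_j+2g_jn_j)$, and $E_\pm$ are the positive roots of $(E^2-E_1^2)(E^2-E_2^2)=4g_{12}^2n_1n_2\epsilon_1\epsilon_2$.

**Lemma 1.** *In both models*

$$
H=\sum_j\frac{2\sqrt{m_j}}{3\pi}(g_jn_j)^{3/2}+\int_0^{n_1}\!\!\int_0^{n_2}K, \tag{4}
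$$

*where $K$ is positive, homogeneous of degree $-1/2$, and continuous on the closed quadrant minus the origin.*

*Proof.* For (2), $K=g_1g_2/(2\pi\sqrt{g_1n_1+g_2n_2})$. For (3), the values on the axes are the one-component Bogoliubov integrals. To find $K=H_{12}$, put $X=E_1^2$, $Y=E_2^2$ and $\gamma=g_{12}^2/g_1g_2$. Then

$$
Z:=(E_++E_-)^2=X+Y+2\sqrt D,\qquad D=XY-\gamma(X-\epsilon_1^2)(Y-\epsilon_2^2).
$$

Use the identities

$$
D_{XY}=1-\gamma,\qquad D_XD_Y=DD_{XY}+\gamma\epsilon_1^2\epsilon_2^2,\qquad D_X+D_Y=(1-\gamma)(X+Y)+\gamma(\epsilon_1^2+\epsilon_2^2).
$$

They give $2ZZ_{XY}-Z_XZ_Y=-\gamma J$, where

$$
J=1+\frac{\epsilon_1^2+\epsilon_2^2}{\sqrt D}+\frac{3\epsilon_1^2\epsilon_2^2}{D}+\frac{(X+Y)\epsilon_1^2\epsilon_2^2}{D^{3/2}} .
$$

Consequently

$$
K=\frac{g_{12}^2}{4\pi}\int_{\mathbb R}\frac{\epsilon_1\epsilon_2\,J}{(E_++E_-)^3}\,dk>0. \tag{5}
$$

Since $\gamma\le1$, we have $D\ge ck^6(k^2+|n|)$. Also $X+Y\asymp k^2(k^2+|n|)$. Thus $J$ is bounded, and the integrand is at most $C|k|(k^2+|n|)^{-3/2}$. Dominated convergence gives continuity, rescaling $k$ gives homogeneity, and Fubini's theorem gives (4). ∎

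For chemical potentials $\mu=(\mu_1,\mu_2)$, define the grand potential in terms of densities and of amplitudes:

$$
W(n)=e(n)-\mu\cdot n,\qquad V(v)=W(v_1^2,v_2^2).
$$

By (4), $H_1$ is continuous on the closed quadrant. Being homogeneous and $C^1$ in $n_2$, it is $C^1$ for $n_1>0$, with $n_1H_{11}=\frac12H_1-n_2K$. The same holds with the indices exchanged. So $H_j$ and $\sqrt{n_jn_k}\,H_{jk}$ extend continuously to the closed quadrant. It follows that $V\in C^2(\mathbb R^2)$ and that the nonlinearity in (1) is locally Lipschitz. Moreover,

$$
V_{12}=4v_1v_2(g_{12}-K)<0\qquad(v_1,v_2>0). \tag{6}
$$

## 3. Kink-like Solitons of the Mixture

A wave travelling with velocity $v_s$ can be written as

$$
\psi_j=\Phi_j(x-v_st)\exp\!\big[i\big(m_jv_sx-\tfrac12m_jv_s^2t-\mu_jt\big)\big].
$$

We call it a *kink* if $\Phi$ is bounded, neither component has a zero, and $\Phi$ tends to zero at $-\infty$ but not at $+\infty$. Anti-kinks are the mirror images.

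Each current $\operatorname{Im}\bar\Phi_j\Phi_j'$ is constant and vanishes at $-\infty$. So, up to two constant phases, $\Phi$ is a positive solution $U=(u_1,u_2)$ of

$$
\frac{u_j''}{m_j}=V_j(U)=2W_ju_j,\qquad \sum_j\frac{u_j'^2}{2m_j}=V(U). \tag{7}
$$

The second relation is the first integral. The associated energy is

$$
\mathcal E[\Psi]=\int_{\mathbb R}\Big(\sum_j\frac{|\psi_j'|^2}{2m_j}+V(|\Psi|)\Big)dx,\qquad |\Psi|=(|\psi_1|,|\psi_2|).
$$

**Theorem 1.** *In both models, every kink has $\mu_j<0$ and $u_j'>0$, and so tends to a limit $B=(b_1,b_2)$. Put $N=(b_1^2,b_2^2)$ and $\mathcal R=[0,b_1]\times[0,b_2]$. A kink with prescribed bulk densities $N_1,N_2>0$ exists if and only if, with $\mu=\nabla e(N)$,*

$$
V(B)=0\qquad\text{and}\qquad V>0\ \text{ on }\mathcal R\setminus\{0,B\}. \tag{8}
$$

*It is unique up to translation, the two phases and the velocity.*

### 3.1. Monotonicity

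For small $n_1>0$ we have $e_1(n)\le e_1(n_1,0)<0$. If $\mu_1\ge0$, then $u_1$ is positive and concave near $-\infty$ and tends to zero there, which is impossible. Hence $\mu_1<0$, and likewise $\mu_2<0$.

Since $V''(0)=-2\operatorname{diag}(\mu_j)$, we can choose $x_*$ such that

$$
V_{jj}(v)\ge|\mu_j|,\qquad |V_{12}(v)|\le\tfrac12\min_j|\mu_j|
$$

whenever $0\le v\le U(x)$ componentwise and $x\le x_*$.

For $x\le y$ put $U^y(x)=U(2y-x)$ and $\zeta_j=(u_j-u_j^y)_+$. These functions vanish at $y$ and at $-\infty$. Where $\zeta_1>0$ and $x\le x_*$, (6) gives

$$
\zeta_1''/m_1\ge V_1(U)-V_1(U-\zeta)\ge|\mu_1|\big(\zeta_1-\tfrac12\zeta_2\big),
$$

and similarly for $\zeta_2$. Therefore a positive maximum of $\max(\zeta_1,\zeta_2)$ must lie in $(x_*,y)$. In particular, $\zeta\equiv0$ for $y\le x_*$.

Suppose $\zeta\equiv0$ for some $y$. Then $z=U^y-U\ge0$ satisfies $z_j''\le Cz_j$, by (6). By the strong maximum principle and Hopf's lemma, each $z_j$ either vanishes identically or is positive on $(-\infty,y)$ with $z_j'(y)<0$. If one component vanishes, (6) and (7) force the other to vanish. Then $U$ is symmetric and tends to zero at $+\infty$, which is excluded.

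So $U^y>U$ on $(-\infty,y)$ and $u_j'(y)>0$. By continuity, $U^{\tilde y}>U$ on $[x_*,\tilde y)$ for all $\tilde y$ near $y$, and so $\zeta\equiv0$ for these values too. The set of such $y$ is thus nonempty, open and closed, and $u_j'>0$ everywhere.

The limit $B$ satisfies $\nabla V(B)=0$ and $V(B)=0$, by (7). For later use, note that

$$
u_j'(x)^2=\int_{-\infty}^x2m_jW_j\,(u_j^2)'\,dx .
$$

Hence $q_j=u_j'/u_j$ is bounded and tends to $\sqrt{2m_j|\mu_j|}$ at $-\infty$.

### 3.2. Energy identity, necessity and uniqueness

Define $p_j$ on $[0,b_j]$ by $p_j(u_j(x))=u_j'(x)$, with value zero at the ends. Let $\Gamma=u_2\circ u_1^{-1}$, extended to $[0,b_1]$. On $\mathcal R$ put

$$
R(v)=V(v)-\sum_j\frac{p_j(v_j)^2}{2m_j}.
$$

By (7), $R$ vanishes on the curve $v_2=\Gamma(v_1)$, and

$$
\partial_{v_1}R=V_1(v_1,v_2)-V_1(v_1,\Gamma(v_1)).
$$

By (6), this derivative has the sign of $\Gamma(v_1)-v_2$. So $R>0$ off the curve. On the curve $V=\sum p_j^2/2m_j$ is positive, except at the two ends. This proves (8).

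For any path $v(x)$ in $\mathcal R$ from $0$ to $B$, completing squares gives

$$
\mathcal E[v]=\sigma+\int\Big(\sum_j\frac{(v_j'-p_j(v_j))^2}{2m_j}+R(v)\Big)dx,\qquad \sigma=\sum_j\frac1{m_j}\int_0^{b_j}p_j. \tag{9}
$$

Here $\sigma=\mathcal E[U]$ is the surface tension. If $\mathcal E[v]=\sigma$, then $v$ lies on the curve and $v_1'=p_1(v_1)$, so $v$ is a translate of $U$. Applying (9) to two kinks with the same $N$, in both orders, proves uniqueness.

### 3.3. Existence

**Lemma 2.** *Let $\mathcal K$ be $\mathcal R$ or the closed quadrant. Suppose that $V(B)=0$, $\nabla V(B)=0$ and $V>0$ on $\mathcal K\setminus\{0,B\}$. Let $\sigma_{\mathcal K}$ be the infimum of $\mathcal E$ over paths in $\mathcal K$ from $0$ to $B$.*

*(i) For every $\eta>0$ there is $r>0$ such that each path with $\mathcal E\le3\sigma_{\mathcal K}-\eta$ has a translate satisfying*

$$
|v(0)-B|=r,\qquad |v-B|\ge r\ \ (x<0),\qquad |v|\ge r\ \ (x>0). \tag{10}
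$$

*(ii) A minimizing sequence normalized by (10) has a subsequence converging locally uniformly to a minimizer. Every minimizer is a kink.*

*Proof.* We have $\sigma_{\mathcal K}>0$, because $\mathcal E\ge c\int\sqrt V|v'|$.

Consider a piece of path joining the balls of radius $r$ about $0$ and $B$. Two linear segments complete it to a full path at cost $O(r^2)$. For small $r$ the piece therefore has energy above $\sigma_{\mathcal K}-\eta/3$, and three such crossings are impossible. Placing the first point with $|v-B|=r$ at the origin gives (10).

A normalized minimizing sequence is bounded in $H^1_{\rm loc}$. A subsequential limit satisfies (10) and has energy at most $\sigma_{\mathcal K}$. Finite energy forces it to approach a zero of $V$ at each end, and (10) selects $0$ and $B$. So it is a minimizer.

If $\mathcal K$ is the quadrant, a minimizer is also an unconstrained one, since $V$ is even in each variable. It therefore solves (7).

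If $\mathcal K=\mathcal R$, take $M>\max_{\mathcal R}|V_{11}|$ and put $f=Mv_1-V_1(v)$. We have $V_1(0,v_2)=0$ and, by (6), $V_1(b_1,v_2)\ge0$. Hence $0\le f\le Mb_1$. On a bounded interval solve $-w''/m_1+Mw=f$ with the boundary values of $v_1$. The maximum principle gives $0\le w\le b_1$, so $w-v_1$ is an admissible direction of variation. Minimality, together with the equation for $w$, yields

$$
\int\big[(w-v_1)'^2/m_1+M(w-v_1)^2\big]dx\le0 .
$$

Thus $v_1=w$ solves its equation, and the same argument applies to $v_2$.

Finally, a nonnegative, nonzero solution of the linear equation $v_j''=2m_jW_jv_j$ has no zeros. ∎

Taking $\mathcal K=\mathcal R$ completes the proof of Theorem 1.

## 4. The Family of Kink-like Solitons

### 4.1. The window of existence

For the PA model, (8) can be solved completely. Put

$$
\Delta=g_1g_2-g_{12}^2,\qquad T_1=\frac{g_2-g_{12}}{\sqrt\Delta},\qquad T_2=\frac{g_1-g_{12}}{\sqrt\Delta},\qquad \tau_j=\sqrt{1+T_j^2}-T_j,
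$$

$$
\Lambda=\frac{g_1g_2(g_1+g_2-2g_{12})}{\Delta},\qquad S_0=\Big(\frac{2\Lambda}{3\pi}\Big)^2,\qquad \beta_j=\frac{2g_j^2}{9\pi^2}.
$$

We describe a state by a weighted density and a composition:

$$
S=g_1n_1+g_2n_2,\qquad s=\frac{T_1g_1n_1-T_2g_2n_2}{S}\in[-T_2,T_1].
$$

Expanding the squares shows that $Q=S^2(1+s^2)/2\Lambda$ and $\Lambda=g_j(1+T_j^2)$.

With $\mu=\nabla e(N)$, the zero-pressure condition $W(N)=0$ reads $H=2Q$. The binary liquids at zero pressure are therefore labelled by their composition $\nu\in(-T_2,T_1)$:

$$
g_1N_1=\frac{S_0\,(T_2+\nu)}{(1+\nu^2)^2(T_1+T_2)},\qquad g_2N_2=\frac{S_0\,(T_1-\nu)}{(1+\nu^2)^2(T_1+T_2)}. \tag{11}
$$

**Theorem 2.** *In the PA model, the liquid (11) carries a kink if and only if*

$$
-\min(T_2,\tau_2)<\nu<\min(T_1,\tau_1). \tag{12}
$$

*Equivalently, $\mu_1<-\beta_1$ and $\mu_2<-\beta_2$. There are no other kinks. Throughout (12), the Hessian $e''(N)$ is positive definite and $W>0$ except at $0$ and $N$.*

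*Proof.* We claim that

$$
2\Lambda W=S(1+s^2)\Big(\sqrt S-\frac{\sqrt{S_0}}{1+s^2}\Big)^2+S_0S\,\frac{(s-\nu)^2(1-\nu^2-2\nu s)}{(1+\nu^2)^2(1+s^2)}. \tag{13}
$$

Indeed,

$$
(s-\nu)^2(1-\nu^2-2\nu s)=(1+3\nu^2-2\nu s)(1+s^2)-(1+\nu^2)^2 .
$$

So the right side of (13) equals $2\Lambda e+S_0S(1+3\nu^2-2\nu s)/(1+\nu^2)^2$. The added term is linear in $n$, and the right side is stationary at $N$. This proves (13).

Evaluating (13) on the two axes gives

$$
\mu_1=-\beta_1\Big[1+\frac{(T_1-\nu)^2(1-\nu^2-2\nu T_1)}{(1+\nu^2)^2}\Big],\qquad
\mu_2=-\beta_2\Big[1+\frac{(T_2+\nu)^2(1-\nu^2+2\nu T_2)}{(1+\nu^2)^2}\Big]. \tag{14}
$$

Condition (12) says exactly that $1-\nu^2-2\nu s$ is positive at both ends of $[-T_2,T_1]$, and hence throughout. By (14), this is the stated condition on $\mu$. In that case (13) is a weighted sum of two squares whose differentials at $N$ are independent. This gives the positivity of $W$ and of $e''(N)$, and Theorem 1 gives the kink.

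Now suppose that $\tau_1\le\nu<T_1$; the other side is symmetric. On the first axis,

$$
V(v_1,0)=\tfrac12g_1v_1^2(v_1-a)^2+\varepsilon v_1^2,\qquad a=\frac{2\sqrt{g_1}}{3\pi},\qquad \varepsilon=-\mu_1-\beta_1. \tag{15}
$$

Here $\varepsilon\le0$, so $V(A)\le0$ at $A=(a,0)$. It remains to show that $A\in\mathcal R$.

At $\nu=\tau_1$, (13) shows that $V\ge0$, with zeros $0,A,B$. If $a>b_1$, (6) would give

$$
V(b_1,0)+V(a,b_2)<V(A)+V(B)=0,
$$

a contradiction. If $a=b_1$, then $V_1(a,0)=V_1(a,b_2)=0$, which contradicts (6). Hence $N_1>a^2$ at $\nu=\tau_1$. At $\nu=T_1$, (11) gives $N_1=a^2$.

The derivative $dN_1/d\nu$ has the sign of $1-3\nu^2-4\nu T_2$, which decreases for $\nu>0$. So $N_1$ has no interior minimum on $[\tau_1,T_1]$, and $N_1\ge a^2$ there. Thus $A\in\mathcal R$ and (8) fails. ∎

For $g_1=g_2=g$ the window becomes

$$
\sqrt{4-2\delta g/g}-1<\frac{N_1}{N_2}<\frac1{\sqrt{4-2\delta g/g}-1}. \tag{16}
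$$

Its centre $\nu=0$ is the kink of [3],

$$
u_1=u_2=A_0\big[1+\tanh(\sqrt{\delta g}\,A_0x)\big],\qquad A_0=\frac{\sqrt2\,g^{3/2}}{3\pi\,\delta g}.
$$

No other kink has proportional components. Proportionality requires $W_1=W_2$ along a ray, and comparing powers of the density gives $g_1=g_2$ and $N_1=N_2$. A scalar ansatz therefore misses all the rest of the family.

### 4.2. Splitting at the edge of the window

Suppose $T_1>1/\sqrt3$, so that $\tau_1<T_1$. This holds whenever $g_{12}^2\ge g_1g_2/4$, and in particular in the droplet regime. At $\nu=\tau_1$ the vacuum, the one-component liquid $A$ and the binary liquid coexist. A layer of $A$ then opens inside the kink, as in Cahn's theory of complete wetting [18].

**Theorem 3.** *Fix a small $r>0$, and let $\ell$ be the length of the interval on which $|u_1-a|\le r$. As $\nu\uparrow\tau_1$,*

$$
\ell\sim\frac{\ln\frac1{\tau_1-\nu}}{\min(\lambda,2\kappa)},\qquad \lambda=\frac{2g_1}{3\pi},\qquad \kappa^2=\frac{8g_1g_2}{9\pi^2}\,\frac{\tau_1(T_1-\tau_1)^2(T_1+T_2)}{(1+\tau_1^2)^2}. \tag{17}
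$$

*Proof.* By (14), $\varepsilon\asymp\tau_1-\nu$. At $\nu=\tau_1$, (15) and (13) give $V_{11}(A)=\lambda^2$ and $V_{22}(A)=\kappa^2$.

*Limits.* As $\varepsilon\to0$, any sequence of translates of the kinks has a locally convergent subsequence. Its limit is a nondecreasing solution of (7), so it is constant or joins two of $0,A,B$. By Theorem 2 it cannot join $0$ to $B$. A nonconstant limit has $u_1'>0$, by the maximum principle. A limit joining $A$ to $B$ has $u_2>0$.

Three facts follow:

- Changing $r$ changes $\ell$ by $O(1)$.
- If $r$ and then $\varepsilon$ are small, $U$ is uniformly close to $A$ on the layer.
- At the right end of the layer, $u_2\ge c(r)>0$.

*The equations on the layer.* Let $a_\varepsilon=a+O(\varepsilon)$ be the local minimum of (15), so that $V(a_\varepsilon,0)\asymp\varepsilon$. Put $f=u_1-a_\varepsilon$ and define $x_-<x_0<x_+$ by $f=-r,0,r$. We may take $\ell=x_+-x_-$.

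Let $\omega=V_1(u_1,0)-V_1(U)$. By (6), $0\le\omega\le Cu_2^2$ everywhere, and $\omega\ge cu_2^2$ on the layer. Given $\theta>0$, choose $r$ so small that on the layer

$$
f''=\tilde\lambda^2f-\omega,\qquad u_2''=\tilde\kappa^2u_2,\qquad |\tilde\lambda(x)-\lambda|,\ |\tilde\kappa(x)-\kappa|\le\theta .
$$

Constants below may depend on $r$ and $\theta$, but not on $\varepsilon$. Multiplying the equation for $u_1$ by $u_1'$ and integrating gives

$$
V(u_1(x),0)=\tfrac12f'(x)^2+\int_{-\infty}^x\omega u_1'. \tag{18}
$$

*Lower bound on $\ell$.* By (18), $f'^2\le C\varepsilon+(\lambda+\theta)^2f^2$. Integrating $df/f'$ gives $\varepsilon\ge ce^{-(\lambda+\theta)\ell}$. At $x=x_0$, (18) also gives $\varepsilon\ge cu_2(x_-)^2$. Since $q_2$ is bounded, $u_2(x_+)\le Cu_2(x_-)e^{(\kappa+\theta)\ell}$. Hence $\varepsilon\ge ce^{-2(\kappa+\theta)\ell}$.

*Upper bound on $\ell$.* Put $\lambda'=\lambda-\theta$, $\kappa'=\kappa-\theta$ and $\alpha=\min(\lambda',2\kappa')$. Monotonicity and comparison with hyperbolic functions give

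$$
u_2\le Ce^{-\kappa'(x_+-x)}\ \text{ on }[x_-,x_+],\qquad |f|\le Ce^{-\lambda'(x-x_-)}\ \text{ on }[x_-,x_0],
$$

and $f'(x_0)\le Ce^{-\lambda'(x_0-x_-)}$.

On $[x_0,x_+]$ we have $f''\ge\lambda'^2f-\omega$, so

$$
\lambda'r\ge f'(x_0)\sinh\lambda'(x_+-x_0)-\int_{x_0}^{x_+}\omega\,\sinh\lambda'(x_+-x)\,dx .
$$

Therefore $f'(x_0)\le C(1+\ell)e^{-\alpha(x_+-x_0)}$. Multiplying the two bounds on $f'(x_0)$ gives $f'(x_0)^2\le C(1+\ell)e^{-\alpha\ell}$.

An integration by parts bounds the other term of (18):

$$
\int_{-\infty}^{x_0}\omega u_1'\le Ce^{-2\kappa'\ell}+C\int_{x_-}^{x_0}e^{-2\kappa'(x_+-x)}|f|\,dx\le C(1+\ell)e^{-\alpha\ell}.
$$

Thus $\varepsilon\le C(1+\ell)e^{-\alpha\ell}$. As $\theta$ is arbitrary, (17) follows. ∎

The liquid $A$ has $g_1/n_1=9\pi^2/4$, which lies outside the weak-coupling range. Theorem 3 is a statement about the PA functional, and need not describe a real gas quantitatively.

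### 4.3. Unequal masses

**Proposition 1.** *In the full Bogoliubov model, for all masses and couplings, there is a nonempty open interval of ratios $\mu_1/\mu_2$ for each of which a kink exists. For almost every ratio in this interval, $e''(N)$ is positive definite and $W>0$ except at $0$ and $N$.*

*Proof.* The function $h=H^2/4Q$ is homogeneous of degree one, and

$$
W=Q\Big(1-\frac H{2Q}\Big)^2+(-\mu\cdot n-h). \tag{19}
$$

The expression $1-H/2Q$ has exactly one zero on each ray, and that zero is simple. On the axes $h=\beta_jn_j$, now with $\beta_j=2m_jg_j^2/9\pi^2$. For $\varrho>0$ set

$$
\chi(\varrho)=\max_{n\ne0}\frac{h(n)}{\varrho n_1+n_2},\qquad I=\{\varrho:\ \varrho\chi(\varrho)>\beta_1,\ \chi(\varrho)>\beta_2\}.
$$

The function $\chi$ is convex and nonincreasing, and $\varrho\chi$ is nondecreasing. So $I$ is an open interval.

For $\mu=-(\beta_1,\beta_2)$, $V$ has zeros $(a_1,0)$ and $(0,a_2)$ with $a_j>0$. By (6), $V(a_1,a_2)<0$. By (19), $h>\beta\cdot n$ at this point, and so $\beta_1/\beta_2\in I$.

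For $\varrho\in I$ take $\mu=-\chi(\varrho)(\varrho,1)$. Then $W\ge0$, and its nonzero zeros form a nonempty compact subset of the open quadrant. A zero $N$ with least $N_1+N_2$ satisfies (8), and gives a kink.

At almost every $\varrho$, $\chi$ is differentiable. Every maximizer then obeys $\chi'/\chi=-n_1/(\varrho n_1+n_2)$, so the nonzero zero of $W$ is unique. By (19) and homogeneity, $e''(N)$ is positive definite unless $h''(N)=0$. In that case $\varrho=h_1(N)/h_2(N)$ is a critical value of $x\mapsto(h_1/h_2)(x,1)$, which is $C^1$ wherever $h_2\neq0$. By Sard's theorem such values form a null set. ∎

## 5. Energy and Stability of the Kink-like Soliton

We work in the rest frame and remove the factors $e^{-i\mu_jt}$. The equations become

$$
i\partial_t\psi_j=-\frac{\psi_j''}{2m_j}+F_j(\Psi),\qquad F_j=W_j\psi_j .
$$

Unlabelled norms are in $L^2(\mathbb R)$. The energy space is

$$
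\mathcal X=\{\Psi\in H^1_{\rm loc}(\mathbb R;\mathbb C^2):\ \Psi'\in L^2,\ |\Psi|-U\in L^2\}.
$$

A slow phase twist deep in the liquid costs arbitrarily little energy. As in [8, 16], we therefore use a distance that allows it. Put $\|z\|_*^2=\|z'\|^2+\|z\|^2_{L^2(-\infty,0)}$ and

$$
d(\Psi)^2=\inf_{y,\theta_1,\theta_2}\sum_j\Big(\big\|e^{-i\theta_j}\psi_j(\cdot+y)-u_j\big\|_*^2+\big\||\psi_j(\cdot+y)|-u_j\big\|^2\Big).
$$

This controls both amplitudes on the whole line, and both complex fields uniformly on bounded intervals around the front.

**Theorem 4.** *In either model, let $U$ be a kink with $e''(N)$ positive definite.*

*(a) There are $d_0,C>0$ such that every $\Psi_0\in\mathcal X$ with $d(\Psi_0)\le d_0$ generates a global solution, and*

$$
\sup_{t\in\mathbb R}d(\Psi(t))\le C\,d(\Psi_0).
$$

*(b) Suppose also that $W>0$ except at $0$ and $N$. Then $U$ is the only minimizer of $\mathcal E$ in $\mathcal X$, up to translation and phases. For every $\eta>0$ there is $C_\eta$ such that all data with $\mathcal E[\Psi_0]\le3\sigma-\eta$ generate global solutions, with*

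$$
\sup_{t\in\mathbb R}d(\Psi(t))^2\le C_\eta\big(\mathcal E[\Psi_0]-\sigma\big). \tag{20}
$$

*No such bound holds uniformly on $\{\mathcal E<3\sigma\}$.*

By Theorem 2, both parts apply to **every** kink of the PA model. By Proposition 1, they apply for almost every ratio in $I$ in the full Bogoliubov model.

### 5.1. Amplitudes

The matrices $V''(0)$ and $V''(B)=\big(4b_jb_ke_{jk}(N)\big)$ are positive definite. So $U$ approaches its limits exponentially, and the operator

$$
L=-\operatorname{diag}(1/m_j)\,\partial_x^2+V''(U)
$$

has essential spectrum bounded below by a positive constant.

Differentiating (7) gives $LU'=0$. For compactly supported $f$ with $f_j=u_j'\phi_j$, integration by parts then yields

$$
\langle Lf,f\rangle=\int\Big(\sum_j\frac{u_j'^2\phi_j'^2}{m_j}-V_{12}(U)\,u_1'u_2'(\phi_1-\phi_2)^2\Big)dx .
$$

By Fatou's lemma, the left side is at least the right side for every $f\in H^1$. With (6), this shows that $L\ge0$ and that its kernel is spanned by $U'$. Hence $\langle Lf,f\rangle\ge c\|f\|_{H^1}^2$ for $f\perp U'$.

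For $\rho=|\Psi|$ put $\mathcal D(\rho)=\inf_y\|\rho(\cdot+y)-U\|_{H^1}$. If $\mathcal D$ is small, choose $y$ to minimize the $L^2$ distance. Then $f=\rho(\cdot+y)-U$ is orthogonal to $U'$. This $y$ lies within $C\mathcal D$ of an $H^1$ minimizer, so $\|f\|_{H^1}\asymp\mathcal D$. Since $V\in C^2$,

$$
\mathcal E[\rho]-\sigma=\tfrac12\langle Lf,f\rangle+o(\|f\|_{H^1}^2)\asymp\mathcal D(\rho)^2. \tag{21}
$$

Under the hypothesis of (b), Lemma 2 applies to the whole quadrant. Its minimizers are kinks, hence translates of $U$, so $\sigma_{\mathcal K}=\sigma$.

Let $\mathcal E[\rho]\le3\sigma-\eta$, and normalize $\rho$ by (10). The zeros of $V$ are nondegenerate and $V$ grows quartically. Hence

$$
V(\rho)\ge c_\eta|\rho|^2\ \ (x<0),\qquad V(\rho)\ge c_\eta|\rho-B|^2\ \ (x>0), \tag{22}
$$

and so $\mathcal D(\rho)\le C_\eta$.

If $\mathcal E[\rho_k]\to\sigma$, Lemma 2 gives a subsequence converging locally uniformly to a translate $\tilde U$ of $U$. The kinetic and potential energies are each lower semicontinuous and their sum converges, so each converges. Thus $\rho_k'\to\tilde U'$ in $L^2$ and $V(\rho_k)\to V(\tilde U)$ in $L^1$. By (22) the tails are uniformly small, and so $\mathcal D(\rho_k)\to0$.

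Combining these two facts with (21) gives

$$
\mathcal D(\rho)^2\le C_\eta(\mathcal E[\rho]-\sigma)\qquad\text{whenever }\mathcal E[\rho]\le3\sigma-\eta. \tag{23}
$$

### 5.2. Phases

Write

$$
\mathcal E[\Psi]=\mathcal E[\rho]+\Theta,\qquad \Theta=\sum_j\frac1{2m_j}\int\big(|\psi_j'|^2-\rho_j'^2\big)dx\ge0 .
$$

We show that, with no smallness assumption,

$$
d(\Psi)^2\asymp\mathcal D(\rho)^2+\Theta. \tag{24}
$$

Fix a translation and a component, and drop the index. Put $z=e^{-i\theta}\psi-u$, $f=\rho-u$ and $\varphi=z'-qz$, where $q=u'/u$. Almost everywhere,

$$
|\varphi|^2=|\psi'-q\psi|^2=\big(|\psi'|^2-\rho'^2\big)+(f'-qf)^2. \tag{25}
$$

We also have

$$
\|z\|_*\asymp\|\varphi\|+|z(0)|. \tag{26}
$$

For one direction of (26), use $|z(0)|\le C\|z\|_*$ and $|z(x)|\le|z(0)|+\sqrt x\,\|z'\|$ for $x>0$. Since $q$ is bounded and decays exponentially at $+\infty$, these give $\|qz\|\le C\|z\|_*$.

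For the other direction, write

$$
z(x)=u(x)\Big(\frac{z(0)}{u(0)}+\int_0^x\frac\varphi u\Big).
$$

On $x<0$, $q$ is bounded below by a positive constant. Young's inequality then gives $\|z\|_{L^2(-\infty,0)}\le C(|z(0)|+\|\varphi\|)$. On $x>0$ we have $|z(x)|\le C(|z(0)|+\sqrt x\,\|\varphi\|)$. Together these bound $\|qz\|$, and hence $\|z'\|$.

Now choose $\theta=\arg\psi(0)$, with any value if $\psi(0)=0$. Then $|z(0)|=|f(0)|\le\|f\|_{H^1}$, and (25) and (26) give $d^2\le C(\mathcal D^2+\Theta)$. Conversely, for any $\theta$ they bound $\int(|\psi'|^2-\rho'^2)+\|f'\|^2$ by $C(\|z\|_*^2+\|f\|^2)$. This proves (24).

### 5.3. Evolution

Let $\Psi_*$ be a mollification of $\Psi_0\in\mathcal X$. Then $\Psi_0-\Psi_*$ and $\Psi_*''$ belong to $H^1$. Write $\Psi=\Psi_*+w$.

The function $F$ is locally Lipschitz, $|F_j(\Psi)|=|F_j(|\Psi|)|$, and $F(U)\in L^2$. So $w\mapsto F(\Psi_*+w)$ maps bounded sets of $H^1$ to bounded sets of $H^1$, and is Lipschitz on them in the $L^2$ norm. As in Kato's method [19], the Duhamel map is a contraction for short times on a ball of $L^\infty_tH^1$ with the $L^\infty_tL^2$ metric. This gives a unique solution $w\in C_tH^1\cap C^1_tH^{-1}$, which continues as long as $\|w\|_{H^1}$ is bounded.

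The energy is conserved, by the direct argument of [20]. Indeed, $\psi_j'$ solves a linear Schrödinger equation with source $\partial_xF_j\in L^\infty_tL^2$. The kinetic energy therefore has time derivative

$$
\sum_j\frac1{m_j}\operatorname{Im}\int\bar\psi_j'\,\partial_xF_j\,dx .
$$

The potential energy has derivative $2\sum_j\operatorname{Re}\langle F_j,\partial_t\psi_j\rangle_{H^1,H^{-1}}$, which is its negative.

The function $t\mapsto d(\Psi(t))$ is continuous, since adding an element of $H^1$ changes $d$ by at most a constant times its norm. While $d$ is bounded, so is $\|F(\Psi)\|_{H^1}$. Then $\|w\|_{H^1}$ grows at most linearly and the solution continues.

By (21) and (24), $\mathcal E-\sigma\asymp d^2$ for small $d$. Energy conservation and continuity give (a). By (23) and (24), $d^2\le C_\eta(\mathcal E-\sigma)$ whenever $\mathcal E\le3\sigma-\eta$. This gives (20) and the uniqueness of the minimizer.

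For sharpness, take

$$
\Psi_0(x)=\begin{cases}U(x+4l),&x\le-3l,\\ U(-2l-x),&-3l\le x\le-l,\\ U(x),&x\ge-l.\end{cases}
$$

This is a kink with a detached flat-top droplet beside it. Its energy is below $3\sigma$, while $d(\Psi_0)\to\infty$ as $l\to\infty$. ∎

## 6. Conclusion

The closed-form kink of the symmetric quantum liquid belongs to a family that persists under unequal couplings, populations and masses. For the Petrov–Astrakharchik functional, the nodeless members are exactly those in the window (12). All of them are nonlinearly stable, including against perturbations that move the two components differently. The distance from the kink stays controlled until there is enough energy to create two further interfaces.

For the full Bogoliubov energy, criterion (8) is exact, although we have not solved it in closed form. We have not classified fronts in which a component changes sign, and we have proved orbital rather than asymptotic stability. These questions, and the walls between a binary liquid and a one-component gas, are natural next steps.
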